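\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex*}{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gr}{\mathrm{gr}}
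\newcommand{\Res}{\mathrm{Res}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\logforms}[1]{\Omega^{#1}_{\,\log}}

\title[Canonical forms in arbitrary genus]{Canonical forms in arbitrary genus\\ and their continuity under degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Dupont attach a logarithmic ``canonical form'' to every middle-dimensional relative homology class of a genus zero pair of complex varieties. We remove the hypothesis on the genus. The resulting forms keep all five compatibilities of the genus zero theory and have a sixth: they vary continuously in families with any number of parameters, even where the varieties degenerate and the genus jumps. No other Hodge-theoretic construction is continuous. For curves, no other construction of any kind has these six properties.
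\end{abstract}

\maketitle

A positive geometry in the sense of Arkani-Hamed, Bai and Lam \cite{ABL} is a semi-algebraic set whose boundary determines a logarithmic differential form, its \emph{canonical form}. Brown and Dupont \cite{BD} explained the origin of such forms in mixed Hodge theory. By a \emph{pair} $(X,Y)$ we mean a compact complex variety $X$ of pure dimension $n$ and a closed subvariety $Y$ with smooth complement. Its \emph{genus} is the sum of the Hodge numbers $h^{-p,0}$ of $\H_n(X,Y)$ over $p>0$. For pairs of genus zero, the main theorem of \cite{BD} gives a map from $\H_n(X,Y)$ to the space $\logforms{n}(X\setminus Y)$ of logarithmic $n$-forms, with properties (a)--(e) below.

The genus hypothesis is restrictive. It excludes every smooth plane curve $Y$ of degree at least three, and it fails in general for amplituhedra \cite{KPS1}. It is also not inherited by boundaries, so that even in genus zero the recursion (b) is not always available \cite[\S2.4.3]{BD}. We show that it can be dropped.

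\begin{thmA}
For every pair $(X,Y)$, of any genus, there is a map
$$\can\colon \H_n(X,Y)\longrightarrow \logforms{n}(X\setminus Y),\qquad \sigma\longmapsto\varpi_\sigma,$$
which is the map of \cite{BD} when the genus is zero. These maps have the following properties.
\begin{enumerate}[(a)]
\item Linearity in $\sigma$.
\item Recursion: $\Res(\varpi_\sigma)=\varpi_{\partial\sigma}$.
\item Invariance under modifications.
\item Functoriality: $\varpi_{f_*\sigma}=f_*\varpi_\sigma$, and $\varpi_{g^*\sigma}=g^*\varpi_\sigma$ for $g$ \'etale.
\item Multiplicativity: $\varpi_{\sigma_1\times\sigma_2}=(-1)^{n_1n_2}\,p_1^*\varpi_{\sigma_1}\wedge p_2^*\varpi_{\sigma_2}$.
\item Continuity: let $f\colon\cU\to S$ be any smooth morphism of varieties of relative dimension $n$, and $T\subset S(\CC)$ a real semi-algebraic subset. If $\sigma_t\in\H_n^{\lf}(U_t)$, for $t\in T$, is a continuous family of classes on the fibers, then the forms $\varpi_{\sigma_t}$ make up a continuous section of $\Omega^n_{\cU/S}$ over $f^{-1}(T)$.
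\end{enumerate}
If $X$ is smooth and $Y$ is a simple normal crossing divisor, then $\varpi_\sigma$ is the only logarithmic form with the residues prescribed by {\rm(b)} such that
\begin{equation}\label{eq:intro-normalization}
\int_X\varpi_\sigma\wedge\overline{\eta}=(4\pi\ii)^n\int_\sigma\overline{\eta}\qquad\text{for all }\eta\in\H^0(X,\Omega^n_X).
\end{equation}
\end{thmA}

In (f) we identify $\H_n(X,Y)$ with the locally finite homology $\H_n^{\lf}(U)$ of $U=X\setminus Y$. A family of classes is called continuous if its intersection numbers with compact cycles are locally constant (Definition \ref{defi:continuous}). The morphism $f$ need not be proper or topologically locally trivial. Boundary components may collide, and the compactified fibers may become singular or reducible.

Properties (a)--(e) do not determine $\can$, and it is continuity that singles it out. Call a \emph{rule} any collection of linear maps $\H_n^{\lf}(U)\to\logforms{n}(U)$, one for each smooth variety $U$ of each pure dimension $n$, which sends the class of a point to $1$. The target is the step $F^0$ of the Hodge filtration of the source. We call a rule \emph{Hodge-theoretic} if it commutes with all morphisms of real mixed Hodge structures between the groups $\H_n^{\lf}(U)_\RR$. The construction of \cite{BD} has this property where it is defined.

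\begin{thmB}\leavevmode
\begin{enumerate}[1)]
\item The only Hodge-theoretic rule satisfying {\rm(f)} is $\can$.
\item Any rule satisfying {\rm(b)}, {\rm(d)} and {\rm(f)} agrees with $\can$ on all curves. It also agrees with $\can$ on every simple normal crossing pair whose closed strata of dimension $\geq2$ (including $X$) have no non-zero holomorphic form of top degree.
\end{enumerate}
\end{thmB}

We do not know whether (a)--(f) alone determine $\can$ on all pairs. Our argument for curves uses the density of an isogeny class in the moduli space of abelian varieties, and we have no substitute for this in higher weight.

\begin{ex*}[Smoothing the teardrop]
For $0\leq\varepsilon\leq 4/27$, consider the region
$$\sigma_\varepsilon=\{(x,y)\in\RR^2\mid x\geq0,\ y^2\leq x^2(1-x)-\varepsilon\}.$$
For $\varepsilon=0$ it is the ``teardrop'' of \cite[\S5.4]{BD}, bounded by a nodal cubic, and for $\varepsilon=4/27$ it is a point. In between, it is bounded by a smooth cubic, the pair has genus one, and neither \cite{ABL} nor \cite{BD} provides a canonical form. Theorem A gives (see \S\ref{sec:teardrop})
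\begin{equation}\label{eq:teardrop}
\varpi_{\sigma_\varepsilon}=\frac{2}{{}_2F_1\big(\tfrac16,\tfrac56;1;\tfrac{27\varepsilon}{4}\big)}\cdot\frac{\dd x\wedge\dd y}{y^2-x^2(1-x)+\varepsilon}.
\end{equation}
This tends to the canonical form of the teardrop as $\varepsilon\to0$. It tends to zero as $\varepsilon\to4/27$, where the hypergeometric series diverges. Both limits are instances of (f).
\end{ex*}

\subsection*{The definition, and the constant $4\pi\ii$}
The construction uses a small part of Deligne's splitting of a mixed Hodge structure \cite{Del}. If $\sigma^{0,-w}$ is the component of type $(0,-w)$ of $\sigma$, then for every $\lambda\in\CC$ the rule
$$\can_\lambda(\sigma)=\sum_{w\geq0}\lambda^w\sigma^{0,-w}$$
satisfies (a)--(e), for formal reasons. The values $\lambda=0$ and $\lambda=1$ are the obvious candidates, but neither gives a continuous rule. We take $\lambda=2$, and most of the paper is the proof of (f) for this value.

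The factor $2$ can be seen on a long annulus $A\subset\CC^*$, which models a degenerating curve. The canonical form of a ray $\sigma$ from $\infty$ to $0$ is $\dd z/z$, and
$$\int_A\frac{\dd z}{z}\wedge\frac{\dd\bar z}{\bar z}=4\pi\ii\int_{\sigma\cap A}\frac{\dd\bar z}{\bar z}.$$

\subsection*{What changes in positive genus}
In genus zero, $\varpi_\sigma$ depends only on the image of $\sigma$ in $\gr_0^W\H_n(X,Y)$, and it is defined over $\overline\QQ$ when the pair is. Formula \eqref{eq:teardrop} has neither feature, and by Theorem B this cannot be avoided. We also show that no rule satisfying (b) and (d) depends holomorphically on parameters (Corollary \ref{coro:not-holomorphic}).

\subsection*{Relation to earlier work}
In positive genus, \cite[\S2.7]{BD} defines canonical forms modulo a subspace whose dimension is the genus, and discusses preferred choices on curves. One of these, the differential of the third kind with imaginary periods, is our $\can_0$ in dimension one. Koefler, Pavlov and Sinn \cite{KPS2} treat the $m=2$ amplituhedron by deleting its residual arrangement, which brings them back to genus zero.

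On a curve, $\can$ is classical: it is the differential whose periods have prescribed imaginary parts (\S\ref{sec:curves}). Degenerations of the closely related real-normalized differentials were studied by Grushevsky, Krichever and Norton \cite{GKN}. Our proof of continuity rests on the theory of admissible variations \cite{SZ,Kas}. We borrow from Brosnan and Pearlstein \cite{BP} the method of sorting the parameters of a degenerating sequence by their rates of growth. They, and Kato, Nakayama and Usui \cite{KNU}, find the limits of splittings of the weight filtration. Those limits depend in general on the direction of approach, whereas the limit in our Theorem \ref{thm:limit} does not.

\subsubsection*{Contents}
In \S\ref{sec:generalities} we set up the linear algebra and recall what we need about degenerations. In \S\ref{sec:canonical} we define canonical forms and prove all of Theorem A except (f), which is proved in \S\ref{sec:continuity}. Theorem B is proved in \S\ref{sec:uniqueness}, and \S\ref{sec:examples} contains examples.

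\subsubsection*{Conventions and signs}
Varieties are reduced, separated and of finite type over $\CC$. (Co)homology has rational coefficients unless indicated. Signs for residues, boundaries and Poincar\'e duality are those of \cite{BD}. We write $\ii=\sqrt{-1}$ and set $0^0=1$.

\section{Generalities on effective mixed Hodge structures and their degenerations}\label{sec:generalities}

\subsection{Effective mixed Hodge structures}

A real mixed Hodge structure $(V,W,F)$ is \emph{effective} if all its Hodge types $(p,q)$ have $p,q\geq0$. By Hodge symmetry this is equivalent to $F^0=V_\CC$. For such a $V$ we put
$$E_w(V)=F^w\cap W_w\subset V_\CC.$$
This is the piece $I^{w,0}$ of Deligne's bigrading $V_\CC=\bigoplus I^{p,q}$.

\begin{lem}\label{lem:decomposition}
Let $V,V'$ be effective. Then
$$V_\CC=F^1\oplus\bigoplus_{w\geq0}\overline{E_w(V)}\qquad\text{and}\qquad E_w(V\otimes V')=\bigoplus_{a+b=w}E_a(V)\otimes E_b(V').$$
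\end{lem}

\begin{proof}
The types of $W_{w-1}$ have $p<w$, so $F^w\cap W_{w-1}=0$. Hence $E_w(V)$ maps isomorphically onto $(\gr^W_wV)^{w,0}$. Its conjugate therefore maps isomorphically onto $(\gr_w^WV)^{0,w}\simeq\gr^W_w(V_\CC/F^1)$, which gives the first equality. In the second, the right side is contained in the left side and has the same dimension.
\end{proof}

The step $F^0V^\vee_\CC$ of the dual is the annihilator of $F^1V_\CC$. By the lemma, an element of it is the same as a linear form on $\bigoplus_w\overline{E_w(V)}$.

\begin{defi}\label{defi:c}
For $V$ effective and $\lambda\in\CC$, define $c_\lambda=c_\lambda^V\colon V^\vee_\CC\to F^0V^\vee_\CC$ by
\begin{equation}\label{eq:def-c}
\langle c_\lambda(\sigma),\overline\eta\rangle=\lambda^w\langle\sigma,\overline\eta\rangle\qquad\text{for all }w\geq0\text{ and }\eta\in E_w(V).
\end{equation}
\end{defi}

\begin{prop}\label{prop:formal}
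The maps $c_\lambda$ commute with the transposes of morphisms of effective mixed Hodge structures, and $c_\lambda(\sigma\otimes\sigma')=c_\lambda(\sigma)\otimes c_\lambda(\sigma')$. Moreover $c_\lambda(\sigma)$ and $\sigma$ have the same image in $\gr_0^WV_\CC^\vee$.
\end{prop}

\begin{proof}
Morphisms preserve $F^1$ and each $\overline{E_w}$. The second claim follows from Lemma \ref{lem:decomposition}. The third is \eqref{eq:def-c} for $w=0$, since $E_0(V)=W_0V_\CC$ is dual to $\gr_0^WV^\vee_\CC$.
\end{proof}

\subsection{Degenerations}\label{sec:degenerations}

Let $\VV$ be an admissible graded-polarizable variation of real mixed Hodge structure on a punctured polydisk $(\Delta^*)^r$, with unipotent monodromy. Write the coordinates as $s_a=e^{2\pi\ii z_a}$, with $z=x+\ii y$. Let $V$ be the space of flat sections on the universal cover, $W$ its weight filtration, and $N_1,\dots,N_r$ the commuting monodromy logarithms. Put $N(z)=\sum_az_aN_a$.

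Let $L$ be a nilpotent operator preserving a filtration $W'$. Its \emph{monodromy filtration relative to $W'$}, if it exists, is the unique filtration $M'$ with $LM'_k\subset M'_{k-2}$ such that
$$L^m\colon\gr^{M'}_{w+m}\gr^{W'}_wV\longrightarrow\gr^{M'}_{w-m}\gr^{W'}_wV$$
is an isomorphism for all $w$ and all $m\geq0$. We use the following facts, due mainly to Kashiwara \cite{Kas} and Deligne. See \cite[\S2]{BP} for an account.

\begin{enumerate}
\item[(D1)] For each $K\subset\{1,\dots,r\}$ there is a filtration $M(K)$ of $V$, with $M(\emptyset)=W$. Every $N_a$ preserves it, and $N_aM(K)_k\subset M(K)_{k-2}$ for $a\in K$. If $L=\sum_{a\in K'}\theta_aN_a$ with all $\theta_a>0$, then $M(K\cup K')$ is the monodromy filtration of $L$ relative to $M(K)$.
\item[(D2)] With $M=M(\{1,\dots,r\})$, there is a limit mixed Hodge structure $V_{\lim}=(V,M,F)$. The $W_k$ are substructures and the $N_a$ have type $(-1,-1)$. Let $I^p=\bigoplus_qI^{p,q}$ for its Deligne bigrading. The Hodge filtration of $\VV$ at $z$ is $g(z)F$, where
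$$g(z)=e^{N(z)}e^{\Gamma(s)}.$$
Here $\Gamma$ is holomorphic near $0\in\Delta^r$, vanishes at $0$, preserves $W$, and maps $I^p$ into $\bigoplus_{p'<p}I^{p'}$.
\item[(D3)] For a chain $\emptyset=J_0\subset J_1\subset\dots\subset J_d=\{1,\dots,r\}$, the filtrations $M(J_j)$ are split by commuting gradings of $V_\CC$.
\end{enumerate}

The next lemma rests on a commutation relation which goes back to Cattani and Kaplan \cite{CK}.

\begin{lem}\label{lem:gamma}
For fixed $\kappa\in\CC$, the operator $e^{\kappa N(y)}e^{\Gamma(s)}e^{-\kappa N(y)}$ tends to $1$ as $s\to0$.
\end{lem}

\begin{proof}
By Griffiths transversality, the operator
$$g^{-1}\partial_{z_a}g=e^{-\Gamma}N_ae^\Gamma+2\pi\ii\, s_ae^{-\Gamma}\partial_{s_a}e^\Gamma$$
maps $F^p$ into $F^{p-1}$. On $s_a=0$, the operator $e^{-\Gamma}N_ae^\Gamma-N_a$ thus maps $I^p$ into $F^{p-1}$. It also maps $I^p$ into $\bigoplus_{p'\leq p-2}I^{p'}$, so it is zero. Hence $e^\Gamma$ commutes with $N_a$ on $s_a=0$.

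Write $e^\Gamma=1+\sum_{K\neq\emptyset}G_K$, where $G_K$ collects the Taylor monomials involving exactly the variables $s_a$ with $a\in K$. Then $G_K$ commutes with $N_a$ for $a\notin K$, and $G_K=O(\prod_{a\in K}e^{-2\pi y_a})$. Conjugation by $e^{\kappa N(y)}$ multiplies its norm by at most a polynomial in the $y_a$ with $a\in K$.
\end{proof}

\section{Canonical forms}\label{sec:canonical}

\subsection{Definition}

Let $(X,Y)$ be a pair and $U=X\setminus Y$. The mixed Hodge structure $V=\H^n(X,Y)_\RR=\H^n_c(U)_\RR$ is effective, with dual $\H_n(X,Y)_\RR$. By \cite[\S\S1.3--1.4]{BD}, Poincar\'e duality gives an identification
\begin{equation}\label{eq:identification}
\logforms{n}(U)=F^0\H_n(X,Y)_\CC.
\end{equation}
Under it, $\langle\omega,[\xi]\rangle=(2\pi\ii)^{-n}\int_U\omega\wedge\xi$ for every closed $n$-form $\xi$ with compact support in $U$.

\begin{defi}
We let $\can_\lambda\colon\H_n(X,Y)\to\logforms{n}(U)$ be the map $c_\lambda$ followed by \eqref{eq:identification}. The \emph{canonical form} of $\sigma$ is $\varpi_\sigma=\can(\sigma):=\can_2(\sigma)$.
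\end{defi}

\subsection{Basic properties}

\begin{prop}\label{prop:a-to-e}
For every $\lambda$, the rule $\can_\lambda$ is Hodge-theoretic, agrees with the map of \cite{BD} in genus zero, and satisfies {\rm(a)--(e)}.
\end{prop}

\begin{proof}
In genus zero, the form of \cite{BD} is by definition the unique element of $F^0$ with the same image as $\sigma$ in $\gr_0^W$. So the first two claims follow from Proposition \ref{prop:formal}. Property (a) is clear, and (c) holds because the construction depends only on $U$. The other properties concern the following maps.
\begin{enumerate}
\item[(b)] The boundary $\H_n(X,Y)\to\H_{n-1}(Y,Z)$, where $Y$ has pure codimension one, $Z\subset Y$ is closed and nowhere dense, and $X\setminus Z$ and $Y\setminus Z$ are smooth.
\item[(d)] The pushforward by a morphism of pairs $(X',Y')\to(X,Y)$ of the same dimension, and the pullback by an \'etale morphism $U'\to U$, such as an open immersion.
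\item[(e)] The cross product $\H^{\lf}_{n_1}(U_1)\otimes\H^{\lf}_{n_2}(U_2)\to\H^{\lf}_{n_1+n_2}(U_1\times U_2)$.
\end{enumerate}
These are morphisms of mixed Hodge structures. On $F^0$ they induce, respectively, the residue, the pushforward and pullback of forms, and $\omega_1\otimes\omega_2\mapsto(-1)^{n_1n_2}p_1^*\omega_1\wedge p_2^*\omega_2$. This is a statement about Poincar\'e duality, established in \cite[\S\S2.3--2.4]{BD} without use of the genus. Proposition \ref{prop:formal} now applies.
\end{proof}

\begin{rem}
The map $\can_0$ factors through $\gr_0^W\H_n(X,Y)$. It is therefore a splitting of the map $R\colon\logforms{n}(U)\to\gr_0^W\H_n(X,Y)_\CC$ of \cite{BD}, defined for all pairs and compatible with (a)--(e).
\end{rem}

\subsection{The normal crossing case}

\begin{prop}\label{prop:normalization}
Let $X$ be smooth and $Y=\bigcup_jY_j$ a simple normal crossing divisor. Then $\can_\lambda(\sigma)$ is the unique $\omega\in\logforms{n}(X\setminus Y)$ such that $\Res_{Y_j}\omega=\can_\lambda(\partial_{Y_j}\sigma)$ for all $j$ and
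$$\int_X\omega\wedge\overline\eta=(2\pi\ii\lambda)^n\int_\sigma\overline\eta\qquad\text{for all }\eta\in\H^0(X,\Omega^n_X).$$
\end{prop}

\begin{proof}
The integral over $X$ converges because logarithmic forms have locally integrable coefficients. The difference of two solutions is holomorphic on $X$ and has $L^2$-norm zero, which proves uniqueness.

Let $\omega=\can_\lambda(\sigma)$. Its residues are given by (b). The group $\H^n(X,Y)_\CC$ is computed by the smooth forms on $X$ whose pullback to each $Y_j$ vanishes, and also by the subcomplex of forms with compact support in $U$. A holomorphic $n$-form $\eta$ thus has a class in $\H^n(X,Y)_\CC$, which lies in $F^n$. It lies in $E_n$, since $\H^n(X,Y)$ has weights $\leq n$.

Write $\overline\eta=\xi+\dd\beta$, where $\xi$ has compact support in $U$ and $\beta$ pulls back to zero on each $Y_j$. By Stokes' theorem,
$$\int_X\omega\wedge\dd\beta=\pm2\pi\ii\sum_j\int_{Y_j}\Res_{Y_j}(\omega)\wedge\beta=0.$$
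Hence $\int_X\omega\wedge\overline\eta=(2\pi\ii)^n\langle\omega,\overline\eta\rangle$, and we conclude by \eqref{eq:def-c}.
\end{proof}

For $\lambda=2$ this is \eqref{eq:intro-normalization}. With resolution of singularities and (c), it computes every canonical form by induction on the dimension.

\section{Continuity}\label{sec:continuity}

We first prove a limit formula for variations of mixed Hodge structure, and then apply it to families of varieties.

\subsection{The limit formula}

We keep the notation of \S\ref{sec:degenerations} and assume that the fibers of $\VV$ are effective. Then $F^0=V_\CC$, so $V_{\lim}$ is effective too.

\begin{thm}\label{thm:limit}
Let $z^{(\nu)}=x^{(\nu)}+\ii y^{(\nu)}$ be a sequence with $x^{(\nu)}$ bounded and $y_a^{(\nu)}\to\infty$ for all $a$. Put $g_\nu=g(z^{(\nu)})$ and $V_\nu=(V,W,g_\nu F)$. Then for every $\sigma\in V^\vee$,
$$\lim_{\nu\to\infty}c_2^{V_\nu}(\sigma)\circ g_\nu=c_2^{V_{\lim}}(\sigma).$$
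\end{thm}

The proof occupies \S\S\ref{sec:scales}--\ref{sec:end-of-proof}. We often omit the index $\nu$.

\subsection{Sorting the parameters}\label{sec:scales}

It suffices to prove that every such sequence has a subsequence along which the formula holds. We may therefore assume that all ratios $y_a/y_b$ converge in $[0,\infty]$. There are then a partition $\{1,\dots,r\}=K_1\sqcup\dots\sqcup K_d$ and positive sequences $u_1,\dots,u_d$ such that, with $u_{d+1}=1$,
$$u_j/u_{j+1}\to\infty\qquad\text{and}\qquad y_a/u_j\to\theta_a\in(0,\infty)\quad\text{for }a\in K_j.$$
Put $L_j=\sum_{a\in K_j}\theta_aN_a$ and $W^j=M(K_1\cup\dots\cup K_j)$, so that $W^0=W$ and $W^d=M$. By (D1), for $j<l$ the filtration $W^l$ is the monodromy filtration of $L_{j+1}+\dots+L_l$ relative to $W^j$.

The torus $(\CC^*)^2$ acts on $V_\CC$ through the Deligne bigrading of $V_{\lim}$. It preserves $W$ and rescales all the $N_a$ by one character. By uniqueness of relative monodromy filtrations, it preserves each $W^j$. Thus each $W^j_k$ is a mixed Hodge substructure of $V_{\lim}$. Set
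$$E^j_w=F^w\cap W^j_w.$$
Then $gE^0_w=E_w(V_\nu)$ and $E^d_w=E_w(V_{\lim})$. We shall pass from the first spaces to the second in $d$ steps.

\begin{lem}\label{lem:lefschetz}\leavevmode
\begin{enumerate}[1)]
\item We have $F^p\cap W^j_k=0$ whenever $p>k$.
\item For $j<l$ and $m\geq0$, the operator $(L_{j+1}+\dots+L_l)^m$ induces an isomorphism
$$\gr^{W^l}_{w+m}E^j_w\stackrel{\sim}{\longrightarrow}\gr^{W^j}_wE^l_{w-m}.$$
For $m<0$ both spaces are zero.
\end{enumerate}
\end{lem}

\begin{proof}
1) Let $(p,q)$ be a Hodge type of $\gr_k^{W^j}V_{\lim}$, and $m=p+q-k$. It suffices to show that $p\leq k$. If $m\leq0$ this follows from $q\geq0$. If $m>0$, then $j<d$ and $(L_{j+1}+\dots+L_d)^m$ is injective on $\gr^M_{k+m}\gr^{W^j}_kV$. So the type $(p-m,q-m)$ occurs in $V_{\lim}$. Effectivity gives $q\geq m$, that is, $p\leq k$.

2) The functor $F^p$ is exact on mixed Hodge structures. By 1) and the Zassenhaus isomorphism, the two spaces are therefore
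$$F^w\gr^{W^l}_{w+m}\gr^{W^j}_wV_\CC\qquad\text{and}\qquad F^{w-m}\gr^{W^l}_{w-m}\gr^{W^j}_wV_\CC.$$
The operator is a bijective morphism of type $(-m,-m)$ between these two graded pieces, so it identifies the indicated steps of $F$. The vanishing for $m<0$ follows from 1).
\end{proof}

By 1), the sum $E^j=\sum_wE^j_w$ is direct.

\subsection{A basis for the limit}

\begin{lem}\label{lem:basis}
There is a basis $\cB$ of $E^0$ with the following properties. For each $\eta\in\cB$ there are integers $w\geq0$ and $0=q_0\leq q_1\leq\dots\leq q_d$, depending on $\eta$, such that
$$\eta\in F^w\cap W^j_{w+q_j}\qquad(0\leq j\leq d).$$
Moreover the vectors
$$\xi(\eta)=L_1^{q_1-q_0}\cdots L_d^{q_d-q_{d-1}}\eta\ \in E^d_{w-q_d},\qquad \eta\in\cB,$$
form a basis of $E^d$.
\end{lem}

\begin{proof}
For $v\neq0$ let $k_l(v)$ be the least $k$ with $v\in W^l_k$. Call a basis of $E^j$ \emph{homogeneous} if it is a union of bases of the $E^j_w$. Call it \emph{adapted} if, in addition, every $E^j_w\cap W^l_k$ with $l>j$ is spanned by basis vectors. Put $\mu_j=\sum_ww\dim E^j_w$. For a homogeneous basis $\{v\}$ of $E^j$ and $l>j$ we have
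\begin{equation}\label{eq:count}
\sum_vk_l(v)\ \geq\ \sum_{w,m}(w+m)\dim\gr^{W^l}_{w+m}E^j_w\ =\ 2\mu_j-\mu_l.
\end{equation}
The inequality holds because a subspace contains at most as many basis vectors as its dimension. It is an equality for all $l>j$ exactly when the basis is adapted. The last equality follows from Lemma \ref{lem:lefschetz} on writing $w+m=2w-(w-m)$.

The space $E^0$ has an adapted basis. Indeed, by (D3), the space $V_\CC$ with its filtrations $W^0,\dots,W^d$ is a direct sum of multifiltered lines. By the Krull--Schmidt theorem, so is its direct summand $I^w$. Finally $E^0_w=I^w\cap W^0_w$ by Lemma \ref{lem:lefschetz}.

Now let $\{v\}$ be an adapted basis of $E^{j-1}$. For $v\in E^{j-1}_w$ put
$$m(v)=k_j(v)-w\geq0\qquad\text{and}\qquad v'=L_j^{m(v)}v\in E^j_{w-m(v)}.$$
By Lemma \ref{lem:lefschetz}, the $v'$ with given $w$ and $m(v)=m$ project to a basis of $\gr^{W^{j-1}}_wE^j_{w-m}$. Hence the $v'$ form a homogeneous basis of $E^j$, and $\sum_vm(v)=\mu_{j-1}-\mu_j$. For $l>j$, (D1) gives $k_l(v')\leq k_l(v)-2m(v)$, so
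$$\sum_vk_l(v')\leq(2\mu_{j-1}-\mu_l)-2(\mu_{j-1}-\mu_j)=2\mu_j-\mu_l.$$
Comparing with \eqref{eq:count}, we see that $\{v'\}$ is adapted and that $k_l(v')=k_l(v)-2m(v)$ for every $v$.

Apply this step $d$ times to an adapted basis $\cB$ of $E^0$. For $\eta\in\cB\cap E^0_w$ put $q_j=k_j(\eta)-w$. By induction, after $j$ steps $\eta$ has become a vector of $E^j_{w-q_j}$ on which $k_l$ equals $w+q_l-2q_j$ for all $l>j$. The exponent at the next step is then $q_{j+1}-q_j$, which is therefore non-negative. After $d$ steps we obtain $\xi(\eta)$.
\end{proof}

\begin{lem}\label{lem:asymptotics}
Let $\eta\in\cB$, and put $m_j=q_j-q_{j-1}$ and $\rho=\prod_ju_j^{m_j}/m_j!$. For every $\kappa\in\CC$,
$$\rho^{-1}e^{\kappa N(y)}e^{\Gamma(s)}\eta\longrightarrow\kappa^{q_d}\,\xi(\eta).$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:gamma} we may omit $e^{\Gamma(s)}$. Write $N(y)=\sum_ju_j\widetilde L_j$, where $\widetilde L_j=\sum_{a\in K_j}(y_a/u_j)N_a$ tends to $L_j$. Then $e^{\kappa N(y)}\eta$ is the finite sum of the terms
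$$\Big(\prod_j\frac{(\kappa u_j)^{n_j}}{n_j!}\Big)\,\widetilde L_1^{n_1}\cdots\widetilde L_d^{n_d}\eta,\qquad n_1,\dots,n_d\geq0.$$
Put $p_j=n_1+\dots+n_j$. The vector $\widetilde L_1^{n_1}\cdots\widetilde L_j^{n_j}\eta$ lies in $F^{w-p_j}\cap W^j_{w+q_j-2p_j}$, which is zero if $p_j>q_j$ by Lemma \ref{lem:lefschetz}. So only terms with $p_j\leq q_j$ for all $j$ occur. For these,
$$\prod_ju_j^{n_j-m_j}=\prod_j(u_j/u_{j+1})^{p_j-q_j}$$
tends to zero unless $p_j=q_j$ for all $j$. The one remaining term gives the stated limit.
\end{proof}

\subsection{Proof of the limit formula}\label{sec:end-of-proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Put $\alpha_\nu=c_2^{V_\nu}(\sigma)\circ g$, a linear form on $V_\CC/F^1$. Let $\eta\in\cB$, with its integers $w$ and $q=q_d$, and let $\xi=\xi(\eta)$. Since $g\eta\in E_w(V_\nu)$, definition \eqref{eq:def-c} gives
\begin{equation}\label{eq:system}
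\big\langle\alpha_\nu,\overline{\bar g^{-1}g\eta}\big\rangle=2^w\langle\sigma,\overline{g\eta}\rangle.
\end{equation}
We have
$$\bar g^{-1}g=e^{-\overline\Gamma}e^{2\ii N(y)}e^\Gamma\qquad\text{and}\qquad g=e^{N(x)}e^{\ii N(y)}e^\Gamma.$$
The operators $e^{N(x)}$ are bounded. They fix $\xi$, because $N_a\xi\in F^{w-q-1}\cap M_{w-q-2}=0$. Lemma \ref{lem:asymptotics} thus gives
$$\rho^{-1}\bar g^{-1}g\eta\to(2\ii)^q\xi\qquad\text{and}\qquad\rho^{-1}g\eta\to\ii^q\xi.$$
After division by $\rho\,(-2\ii)^q$, equation \eqref{eq:system} becomes
$$\langle\alpha_\nu,\overline\xi+o(1)\rangle=2^{w-q}\langle\sigma,\overline\xi\rangle+o(1).$$
By Lemmas \ref{lem:decomposition} and \ref{lem:basis}, the vectors $\overline{\xi(\eta)}$ form a basis of $V_\CC/F^1$. So $\alpha_\nu$ solves a square linear system which converges to an invertible one. It follows that $\alpha_\nu$ converges to the solution $\alpha$ of the equations $\langle\alpha,\overline\xi\rangle=2^{w-q}\langle\sigma,\overline\xi\rangle$. Since $\xi\in E_{w-q}(V_{\lim})$, these equations define $c_2^{V_{\lim}}(\sigma)$.
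\end{proof}

\begin{rem}
With $c_\lambda$ in place of $c_2$, the limiting coefficient would be $\lambda^w/2^q$, whereas continuity requires $\lambda^{w-q}$.
\end{rem}

\subsection{Families of varieties}

Let $f\colon\cU\to S$ be smooth of relative dimension $n$. The sheaf $R^nf_!\QQ$ has stalks $\H^n_c(U_s)$. By Poincar\'e duality an element of a stalk is a compact $n$-cycle in $U_s$, and it extends to a local section by moving the cycle into the nearby fibers.

\begin{defi}\label{defi:continuous}
Let $T\subset S(\CC)$. A family $\sigma_t\in\H_n^{\lf}(U_t)$, $t\in T$, is \emph{continuous} if $t\mapsto\langle\sigma_t,\xi_t\rangle$ is locally constant on $T$ for every local section $\xi$ of $R^nf_!\QQ$.
\end{defi}

This notion is stable under base change and under restriction to open subsets of $\cU$.

We first treat the following \emph{standard situation}. The base $S$ is smooth, with \'etale coordinates $s_1,\dots,s_r$ centered at a point $0$, and $f$ is affine. Over $s_1\cdots s_r\neq0$, the family $\cU$ is the complement of a relative simple normal crossing divisor in a smooth projective family. The local monodromies of $\VV=R^nf_!\RR$ at $0$ are unipotent.

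On a small punctured polydisk, $\VV$ is then an admissible variation \cite{SZ,EZ,Kas}, and it is effective. Extension of germs gives a specialization map
$$\spe\colon\H^n_c(U_0)_\RR\to V,$$
whose image is killed by the $N_a$. For $\alpha\in F^0V_{\lim}^\vee$, the expression $\alpha\circ g(z)^{-1}$ is a single-valued holomorphic section of the Hodge bundle $F^0\VV^\vee$. It extends to a section of Deligne's canonical extension. By \eqref{eq:identification} it defines a holomorphic relative $n$-form $\Theta(\alpha)$ on $f^{-1}((\Delta^*)^r)$.

\begin{lem}\label{lem:geometric}
In the standard situation:
\begin{enumerate}[1)]
\item $\spe$ is a morphism of mixed Hodge structures to $V_{\lim}$;
\item $\Theta(\alpha)$ extends holomorphically to $f^{-1}(\Delta^r)$, and its restriction to $U_0$ is the logarithmic form with class $\alpha\circ\spe$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $r=1$. Statement 1) is part of Saito's theory \cite{Sai}. For a complex of mixed Hodge modules on a curve, here $f_!\QQ$, the map from the stalk at $0$ to the unipotent nearby cycles is a morphism of mixed Hodge structures on cohomology, and the nearby cycles of an admissible variation carry its limit mixed Hodge structure.

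For 2) we may make a ramified base change. We may also delete a nowhere dense closed subset of $U_0$, since holomorphic forms extend across codimension two and equality on $U_0$ can be tested on a dense open subset. By semistable reduction \cite{KKMS}, we may then assume that $\cU$ is open in a smooth variety $\cX$, with $\bar f\colon\cX\to S$ projective. Here the fiber $X_0$ is reduced, $\cD$ is a horizontal divisor disjoint from $\cU$, the divisor $X_0+\cD$ has simple normal crossings, and $\cX\setminus(X_0\cup\cD)=\cU\setminus U_0$.

By \cite[\S5]{SZ}, the canonical extension of the bundle $s\mapsto\logforms{n}(U_s)$ is
$$\bar f_*\,\Omega^n_{\cX/S}(\log(X_0+\cD)).$$
A section of this sheaf is a holomorphic relative form on $\cU$, and its restriction to each component of $X_0$ is logarithmic. This applies to $\Theta(\alpha)$. To find its class on $U_0$, let $\xi\in\H^n_c(U_0)$. The period of $\Theta(\alpha)$ over the corresponding moving compact cycle is continuous at $s=0$. For $s\neq0$ the pairing with $\xi$ is
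$$\langle\alpha,g(z)^{-1}\spe(\xi)\rangle=\langle\alpha,e^{-\Gamma(s)}\spe(\xi)\rangle,$$
which tends to $\langle\alpha,\spe(\xi)\rangle$.

For general $r$, restrict to the curves on which $s_a$ varies and the other coordinates are non-zero constants. The case $r=1$ shows that the Laurent expansions of the local coefficients of $\Theta(\alpha)$ contain no negative power of $s_a$. So $\Theta(\alpha)$ extends holomorphically. The remaining claims follow by restricting to the curve $s_1=\dots=s_r$, along which the limit mixed Hodge structure is again $V_{\lim}$.
\end{proof}

\begin{proof}[Proof of Theorem A\,{\rm(f)}]
By (d) for open immersions, we may assume that $\cU$ and $S$ are affine. Let $P_\nu\to P$ in $f^{-1}(T)$, with images $t_\nu\to t$. It suffices to show that $\varpi_{\sigma_{t_\nu}}(P_\nu)\to\varpi_{\sigma_t}(P)$ along a subsequence.

Replace $S$ by a closed subvariety which is minimal among those containing $t_\nu$ for infinitely many $\nu$, and pass to this subsequence. Now $S$ is irreducible, and the sequence eventually leaves every proper closed subvariety. If $S$ is a point there is nothing to prove.

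By resolution of singularities, $\cU$ has a relative simple normal crossing compactification over a dense smooth open subset $S^\circ$. By the monodromy theorem, the local monodromies at infinity become unipotent on a finite \'etale cover of $S^\circ$. Normalizing $S$ in this cover and resolving, we get a proper, surjective, generically finite map $S'\to S$. Here $S'$ is smooth and irreducible, and the preimage of $S\setminus S^\circ$ is a simple normal crossing divisor. Lift the $t_\nu$ to $S'$ and extract a convergent subsequence. After pulling back $\cU$, $T$ and the classes, and shrinking around the limit, we are in the standard situation with $t=0$. The $t_\nu$ eventually avoid the coordinate hyperplanes, so we may assume $t_\nu\in(\Delta^*)^r$.

Cover $(\Delta^*)^r$ by finitely many products of half-disks. Each meets $T$ in a semi-algebraic set, which has finitely many connected components. We may therefore assume that all $t_\nu$ lie in one such component. Choose a branch of $z$ on the corresponding product of half-disks; its real part is bounded. By Definition \ref{defi:continuous}, the classes $\sigma_{t_\nu}$ are all equal to one element $\sigma\in V^\vee$, and $\sigma_0=\sigma\circ\spe$.

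The form $\varpi_{\sigma_{t_\nu}}$ is the restriction to $U_{t_\nu}$ of $\Theta(\alpha_\nu)$, where $\alpha_\nu=c_2^{V_\nu}(\sigma)\circ g_\nu$. By Theorem \ref{thm:limit}, $\alpha_\nu$ tends to $\alpha=c_2^{V_{\lim}}(\sigma)$. The map $\Theta$ is linear on a finite-dimensional space, so Lemma \ref{lem:geometric} gives $\Theta(\alpha_\nu)(P_\nu)\to\Theta(\alpha)(P)$. By the same lemma and Proposition \ref{prop:formal}, $\Theta(\alpha)|_{U_0}$ is the logarithmic form with class
$$c_2(\sigma)\circ\spe=c_2(\sigma\circ\spe)=c_2(\sigma_0).$$
This is $\varpi_{\sigma_0}$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\subsection{Hodge-theoretic rules}

\begin{prop}\label{prop:hodge-rules}
For every Hodge-theoretic rule $c$ there are constants $\lambda_0=1,\lambda_1,\lambda_2,\dots$ such that, for all $U$ and $\sigma$,
$$\langle c(\sigma),\overline\eta\rangle=\lambda_w\langle\sigma,\overline\eta\rangle\qquad\text{for all }\eta\in E_w(\H^n_c(U)).$$
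\end{prop}

\begin{proof}
Let $V=\H^n_c(U)_\RR$. The space $E_0(V)$ is spanned by real vectors, each of which defines a morphism $\H^0(\mathrm{pt})_\RR\to V$. This gives the case $w=0$.

For $w\geq1$, fix an abelian variety $A$ of dimension $w$ and a generator $\theta$ of $\H^{w,0}(A)$. There is a vector $v\in\H^w(A)_\CC$ with $\langle c(\tau),\overline\theta\rangle=\langle\tau,v\rangle$ for all $\tau\in\H_w(A)_\RR$. Let $\lambda_w\overline\theta$ and $\lambda'_w\theta$ be its components of types $(0,w)$ and $(w,0)$.

Given $\eta\in E_w(V)$, define $\phi\colon\H^w(A)_\CC\to V_\CC$ by $\theta\mapsto\eta$, $\overline\theta\mapsto\overline\eta$, and zero on the other Hodge components. Since $V$ is effective, $\phi$ is a morphism of real mixed Hodge structures. Therefore
$$\langle c(\sigma),\overline\eta\rangle=\langle c(\sigma\circ\phi),\overline\theta\rangle=\langle\sigma,\phi(v)\rangle=\lambda_w\langle\sigma,\overline\eta\rangle+\lambda_w'\langle\sigma,\eta\rangle.$$
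Replacing $\eta$ by $\ii\eta$ shows that the last term is zero.
\end{proof}

\begin{proof}[Proof of Theorem B, part {\rm1)}]
Let $c$ be Hodge-theoretic and satisfy (f). Let $C_\varepsilon$ be the smooth locus of the projective cubic $y^2=x^2(1-x)-\varepsilon$, and let $\gamma_\varepsilon\in\H_1^{\lf}(C_\varepsilon)$ be the boundary of the region $\sigma_\varepsilon$ of the introduction. For $w\geq1$, the products $\gamma_\varepsilon^w$, with $0\leq\varepsilon<4/27$, form a continuous family on the varieties $C_\varepsilon^w$.

For $\varepsilon>0$ the structure $\H^w_c(C_\varepsilon^w)$ is pure of weight $w$, so $c(\gamma_\varepsilon^w)=2^{-w}\lambda_w\can(\gamma_\varepsilon^w)$. For $\varepsilon=0$ we have $C_0\simeq\CC^*$, and $\gamma_0$ joins its two ends. The structure is then pure of weight zero, and $c(\gamma_0^w)=\can(\gamma_0^w)\neq0$. Both rules satisfy (f), so $\lambda_w=2^w$.
\end{proof}

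\subsection{The case of curves}

\begin{prop}\label{prop:curves}
Let $c$ be a rule satisfying {\rm(b)} and {\rm(d)}. Suppose that {\rm(f)} holds for families of smooth projective curves with disjoint sections removed. Then there is $\lambda\in\CC$ such that $c=\can_\lambda$ on all curves.
\end{prop}

\begin{proof}
By (d) we may work with connected curves. Also, $c$ commutes with pullback by every finite map of smooth projective curves, as one sees by removing the branch points and their preimages.

Let $E=\CC/\ZZ[\ii]$. The space $\H_1(E)$ has dimension one over $\QQ(\ii)$. On it, both $c$ and the non-zero map $\can_1$ commute with the automorphism $\ii$. Hence $c=\lambda\can_1=\can_\lambda$ on $\H_1(E)$ for some $\lambda$. Put $\delta=c-\can_\lambda$. By (b), the values of $\delta$ on a curve are holomorphic forms on its smooth compactification $X$. We may thus assume that $X$ has genus $g\geq1$.

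We first show that $\delta$ vanishes on $\H_1(X)$, which we identify with $\H^1(X)$. The Jacobian $J$ of $X$ is a fiber $A_{s_0}$ of the universal principally polarized abelian variety with level three structure. Cutting by $g-1$ general very ample hypersurfaces gives a smooth family of curves $C_s\subset A_s$ near $s_0$, with $\H^1(A_s)\subset\H^1(C_s)$.

If $A_s$ is isogenous to $E^g$, this subspace is spanned by pullbacks along maps $C_s\to E$, so $\delta$ vanishes on it. Such $s$ are dense, since they include all period matrices with entries in $\QQ(\ii)$. By continuity, $\delta$ vanishes on the image of the injection
$$\H^1(X)=\H^1(J)\longrightarrow\H^1(C_{s_0}).$$
This injection is a morphism of Hodge structures. By the Lefschetz theorem on $(1,1)$-classes, it is a rational combination of maps $p_*q^*$ for finite maps of curves $C_{s_0}\xleftarrow{p}Z\xrightarrow{q}X$. So it commutes with $\delta$, and $\delta$ vanishes on $\H^1(X)$.

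It follows that for relative classes $\sigma$ on $X$, the form $\delta(\sigma)$ depends only on the divisor $\partial\sigma$. It is zero when this divisor is principal, by pullback from $\PP^1_\CC$. We obtain a homomorphism $J\to\H^0(X,\Omega^1_X)$. By hypothesis its value at $[P-P_0]$ is continuous in $P\neq P_0$. The Abel--Jacobi map $X^g\to J$ is a local homeomorphism at a general point, so the homomorphism is continuous on an open set, hence everywhere. Since $J$ is compact, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem B, part {\rm2)}]
By Proposition \ref{prop:curves}, the rule equals some $\can_\lambda$ on curves. The family $\gamma_\varepsilon$ used in part 1) gives $\lambda=2$. The second assertion follows from (b) by induction on the dimension of the strata, because a logarithmic top form without residues is holomorphic.
\end{proof}

\section{Examples}\label{sec:examples}

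\subsection{Curves}\label{sec:curves}

For $n=1$ we have $V_\CC=E_0\oplus E_1\oplus\overline{E_1}$. Testing on each summand shows that
$$\sigma=\tfrac12\big(\varpi_\sigma+\overline{\varpi_\sigma}\big)\qquad\text{in }\H_1(X,Y)_\CC,$$
where the bar is conjugation with respect to $\H_1(X,Y)_\RR$. In other words, $\varpi_\sigma$ is the logarithmic form for which $\frac1{2\pi}\operatorname{Im}\varpi_\sigma$ is Poincar\'e dual to $\sigma$.

\subsection{Elliptic curves}

Let $X=\CC/\Lambda$ have area $A$, and let $\zeta$ be its Weierstrass zeta function. By Legendre's relation there is a constant $\beta$ such that
$$\zeta^*(z)=\zeta(z)-\beta z-\tfrac{\pi}{A}\,\bar z$$
is $\Lambda$-periodic. If $\sigma$ is the image of a path from $a$ to $b$ in $\CC$, then
\begin{equation}\label{eq:elliptic}
\can_\lambda(\sigma)=\Big(\zeta^*(z-b)-\zeta^*(z-a)-\lambda\,\tfrac{\pi}{A}\,(\bar b-\bar a)\Big)\,\dd z.
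\end{equation}
Indeed, the terms in $\bar z$ cancel, so this form is meromorphic, and it has the required residues. The odd function $\zeta^*$ has mean zero on $X$, and $\int_X\dd z\wedge\dd\bar z=-2\ii A$. Proposition \ref{prop:normalization} therefore applies.

\begin{coro}\label{coro:not-holomorphic}
No rule satisfying {\rm(b)} and {\rm(d)} varies holomorphically in all families of smooth pointed curves.
\end{coro}

\begin{proof}
By Proposition \ref{prop:curves}, such a rule would be $\can_\lambda$ on curves. The derivative of \eqref{eq:elliptic} with respect to $\bar b$ is $(1-\lambda)\frac\pi A\dd z$, so $\lambda=1$. But for $\Lambda=\ZZ+\tau\ZZ$ the closed path from $0$ to $1$ then has the form $-\pi\,\dd z/\operatorname{Im}\tau$, which is not holomorphic in $\tau$.
\end{proof}

\subsection{The smoothed teardrop}\label{sec:teardrop}

We prove \eqref{eq:teardrop}. For $0<\varepsilon<4/27$ the polynomial $x^2(1-x)-\varepsilon$ has real roots $e_1<0<e_2<e_3$, and the oval $\gamma_\varepsilon=\partial\sigma_\varepsilon$ lies over $[e_2,e_3]$. The period lattice of $\dd x/y$ is $\ell\ZZ+\ii\Omega\ZZ$, where $\ell=\int_{\gamma_\varepsilon}\dd x/y<0$ and $\ii\Omega$, with $\Omega>0$, is the period around $[e_1,e_2]$. Thus $A=|\ell|\Omega$, and \eqref{eq:elliptic} with $\lambda=2$ gives
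$$\varpi_{\gamma_\varepsilon}=\frac{2\pi}{\Omega}\,\frac{\dd x}{y}.$$
Expanding in $\varepsilon$ and taking residues at $x=0$, we find
$$\frac{\Omega}{2\pi}=\frac1{2\pi\ii}\oint\frac{\dd x}{\sqrt{x^2(1-x)-\varepsilon}}=\sum_{k\geq0}\frac{(\frac12)_{3k}}{k!\,(2k)!}\,\varepsilon^k={}_2F_1\big(\tfrac16,\tfrac56;1;\tfrac{27\varepsilon}4\big).$$
The form $2\,\dd x\wedge\dd y/(y^2-x^2(1-x)+\varepsilon)$ has residue $\dd x/y$, and $\PP^2_\CC$ has no holomorphic $2$-form. Hence \eqref{eq:teardrop} follows from (b).

Here $\gr_0^W\H_2(\PP^2_\CC,C_\varepsilon)=0$, although $\varpi_{\sigma_\varepsilon}\neq0$. For algebraic $\varepsilon$ the factor $2\pi/\Omega$ is transcendental, by Schneider's theorem on the ratio of $\pi$ to an elliptic period \cite{Sch}. By Theorem B, every rule satisfying (b), (d) and (f) gives this same form.

\end{document}
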